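\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{externaltheorem}{Theorem}
\renewcommand{\theexternaltheorem}{\Roman{externaltheorem}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\operatorname{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\nabla^2}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\CAT}{\operatorname{CAT}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title[Total curvature of CAT(1) manifolds]{Total Curvature of CAT(1) Manifolds: the Charney--Davis Inequality beyond Flag Complexes}
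\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charney and Davis conjectured that the angle sum $\kappa$ of a $\CAT(1)$ piecewise spherical $(2k-1)$-sphere satisfies $(-1)^k\kappa\ge0$. We prove this for every $k$, with a Betti-number term for general manifolds, when the metric is obtained by coning off the cells of a polytope, or the dual cells of a triangulation, starting from arbitrary edge lengths. In dimension three the Riemannian form of the inequality is $\int\Sc\le2\Vol+8\pi^2$. We prove it for axisymmetric metrics. Without symmetry, we obtain the sharp bound $\int(6-\Sc)\ge16\pi(\diam-\pi)$. The general conjecture is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a closed piecewise Euclidean surface $M$, all curvature lies at the vertices. If the link $L_v$ of a vertex $v$ has length $|L_v|$, the Gauss--Bonnet formula reads
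\begin{align}
&\chi(M)=\sum_v\Bigl(1-\frac{|L_v|}{2\pi}\Bigr). \nonumber
\end{align}
The surface is nonpositively curved exactly when every link is $\CAT(1)$, that is, when $|L_v|\ge2\pi$. The sign of $\chi(M)$ is then visible at each vertex separately.

For a smooth four-manifold of nonpositive curvature, Milnor and Chern \cite{Chern1955} found the analogous pointwise sign of the Gauss--Bonnet integrand. Geroch \cite{Geroch} showed that the sign of the sectional curvature no longer determines that of the integrand in dimension six.

For a piecewise Euclidean manifold of any dimension one has $\chi(M)=\sum_v\kappa(L_v)$; see \cite{Banchoff,CMS}. Here, for a piecewise spherical complex $L$,
\begin{align}
&\kappa(L)=1-\sum_{\tau}(-1)^{\dim\tau}a^*(\tau), \nonumber
\end{align}
where $\tau$ runs over the simplices and $a^*(\tau)$ is the normalized volume of the dual simplex. Charney and Davis \cite{CD} conjectured that every $\CAT(1)$ piecewise spherical sphere, or generalized homology sphere, of dimension $2k-1$ satisfies
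\begin{align}
&(-1)^k\kappa(L)\ge0. \label{eq:CD}
\end{align}
They verified this for polar duals of convex hyperbolic polytopes.

Most later work concerns the case in which all edges have length $\pi/2$. Then $L$ is $\CAT(1)$ if and only if it is a flag complex, and \eqref{eq:CD} is an inequality between face numbers. For barycentric subdivisions it follows from the nonnegativity of the $cd$-index, proved by Stanley \cite{Stanley} for polytopes and by Karu \cite{Karu} for regular cell decompositions of spheres. Davis and Okun \cite{DO} proved it for flag three-spheres, and Choi \cite{Choi} has now proved it for flag spheres of every dimension.

These arguments identify $\pm\kappa$ with a count or a dimension attached to the combinatorics of $L$. They do not cover arbitrary edge lengths. The recent proof of the Singer conjecture in dimension four \cite{OpenAI} gives the sign of the sum $\sum_v\kappa(L_v)$, but not of its terms. To our knowledge \eqref{eq:CD} is open even for $k=2$.

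We do not prove the whole conjecture. We prove it in every dimension for a class of metrics with freely varying edge lengths, and we prove two sharp Riemannian inequalities in dimension three.

Take the boundary complex of a convex polytope, or the dual cell decomposition of a triangulated closed PL manifold. Assign a positive length to each edge. Then, in order of increasing dimension, make each remaining cell the spherical cone of radius $\pi/2$ over its boundary. We call the result \emph{hemispherical}. When every edge has length $\pi$, it is the barycentric subdivision with all edges of length $\pi/2$.

\begin{introtheorem}\label{intro:hemispherical}
Let $L$ be a connected hemispherical manifold of dimension $2k-1$. If $L$ is $\CAT(1)$, then, with Betti numbers over any field,
\begin{align}
&(-1)^k\kappa(L)\ge\sum_{i=1}^{k-1}(-1)^{k-1-i}\,b_i(L). \nonumber
\end{align}
In particular, \eqref{eq:CD} holds if $L$ is a rational homology sphere.
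\end{introtheorem}

\begin{remark}
The $\CAT(1)$ condition bounds the lengths of cycles from below, while single edges may be arbitrarily short. We therefore need a formula for $\kappa$ in which edge lengths occur only through cycles. Sweeping the dual complex by a linear function expresses $\kappa(L)$ through submanifolds of codimension two, and repeating the sweep ends with circles. For polytopes this kind of sweep is due to Lee \cite{Lee}, following Stanley's shelling argument \cite{Stanley}. For a general manifold the submanifolds have arbitrary topology, and some terms have the wrong sign. The Betti numbers in the statement allow the Morse inequalities to absorb these terms. The outcome is a gluing principle, Theorem~\ref{thm:gluing}, which also applies to cells that are not cones.
\end{remark}

In dimension three, $\kappa$ is a total curvature. If the edge $e$ has length $\ell_e$ and cone angle $\theta_e$, Lemma~\ref{lem:three} gives
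\begin{align}
&8\pi^2\bigl(1-\kappa(L)\bigr)=4\Vol(L)-2\sum_e(\theta_e-2\pi)\ell_e. \nonumber
\end{align}
The right side is the integral of $\Sc-2$, where the scalar curvature $\Sc$ is read as a measure. Call a complete connected Riemannian manifold $\CAT(1)$ if $\sec\le1$ and its injectivity radius is at least $\pi$. The Riemannian form of \eqref{eq:CD} for a closed $\CAT(1)$ three-manifold is thus
\begin{align}
&\int_N\Sc_g\,dV_g\le2\Vol_g(N)+8\pi^2. \label{eq:smooth-CD}
\end{align}
The same inequality is known under the opposite hypothesis $\sec_g\ge1$, by Xu \cite{Xu} and, independently, Ge, Li and Li (see the discussion in \cite{Xu}). Our next result covers in particular the $\CAT(1)$ metrics on $\mathbb S^3\subset\R^2\times\R^2$ that are invariant under $O(2)$ acting on the first factor.

\begin{introtheorem}\label{intro:axis}
Let $(N^3,g)$ be closed, $\CAT(1)$, and axisymmetric in the sense of Notation~\ref{not:axis}. Then
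\begin{align}
&\int_N\Sc_g\,dV_g\le2\Vol_g(N)+8\pi^2\bigl(1-b_1(N)\bigr). \nonumber
\end{align}
\end{introtheorem}

\begin{remark}
The integral of $\Sc_g-2$ has one positive term, the length of the axis. We control it by a transgression, in the manner of Chern \cite{Chern1945}, of the unit vector in the direction $(\nabla f,f)$, where $f$ is the length of the Killing field. This gives an exact formula for the deficit as a sum of two nonnegative integrals.
\end{remark}

A cylinder $\mathbb S^2\times[0,a]$ closed by two unit hemispheres gives equality in \eqref{eq:smooth-CD}. Its diameter is $D=\pi+a$ and its volume is $4\pi D-2\pi^2$. Write \eqref{eq:smooth-CD} as $\int_N(6-\Sc_g)\,dV_g\ge4(\Vol_g(N)-2\pi^2)$. If the volume on the right is replaced by that of the capped cylinder of the same diameter, the inequality holds without any symmetry.

\begin{introtheorem}\label{intro:diameter}
Let $(N^3,g)$ be $\CAT(1)$, and suppose that some point lies at distance $r\ge\pi$ from $p$. Then
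\begin{align}
&\int_{B_p(r)}(6-\Sc_g)\,dV_g\ge16\pi(r-\pi). \nonumber
\end{align}
In particular, if $N$ is closed,
\begin{align}
&\diam(N,g)\le\pi+\frac1{16\pi}\int_N(6-\Sc_g)\,dV_g. \nonumber
\end{align}
This bound is sharp for every value of the diameter.
\end{introtheorem}

\begin{remark}
The integral Myers theorems of Petersen--Sprouse \cite{PS} and Aubry \cite{Aubry} use an $L^p$ norm with $p>n/2$, and the $L^1$ theorem of Sprouse \cite{Sprouse} assumes a lower Ricci bound. Theorem~\ref{intro:diameter} uses the $L^1$ norm and no lower curvature bound. Its proof uses Gromov's $\mu$-bubbles \cite{Gromov,CL}. A single bubble only sees the curvature along one surface, so we slide the prescribed mean curvature and obtain a nested family. The family may jump, but the jumps can be discarded because $6-\Sc_g\ge0$.
\end{remark}

\section{The angle sum of a spherical complex}\label{sec:angle}

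\begin{notation}\label{not:phi}
A \emph{spherical complex} is a finite simplicial complex whose simplices are simplices in unit spheres, glued by isometries. If $\tau$ has unit vertices $v_0,\dots,v_j$ and $\xi$ is a standard Gaussian vector, then $a^*(\tau)$ is the probability that $\langle\xi,v_i\rangle>0$ for all $i$. Put $a^*(\varnothing)=1$ and
\begin{align}
&\varphi(K)=\sum_{\varnothing\ne\tau\in K}(-1)^{\dim\tau}a^*(\tau),\qquad \kappa(K)=1-\varphi(K). \label{eq:phi}
\end{align}
These numbers do not change under subdivision \cite{CD}. The \emph{cone} $CK$ is the spherical join of $K$ with a point.
\end{notation}

The two lemmas of this section are known; see \cite{CD,CMS}. We include their short proofs to fix the normalization.

\begin{lemma}\label{lem:phi}
Let $K$ be a spherical complex.
\begin{enumerate}
\item If $K$ is a circle, then $\varphi(K)=|K|/2\pi$.
\item If $K$ is a PL sphere of even dimension, then $\varphi(K)=1$.
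\item $\kappa(CK)=\kappa(K)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex has $a^*=1/2$ and an edge of length $\ell$ has $a^*=(\pi-\ell)/2\pi$. This gives (1).

The symmetry $\xi\mapsto-\xi$ and inclusion--exclusion give
\begin{align}
&a^*(\tau)=1-\sum_{\varnothing\ne\tau'\subset\tau}(-1)^{\dim\tau'}a^*(\tau'). \nonumber
\end{align}
In a closed PL $n$-manifold, $\sum_{\tau\supset\tau'}(-1)^{\dim\tau}=(-1)^n$ for every nonempty $\tau'$. Hence $\varphi(K)=\chi(K)-(-1)^n\varphi(K)$, which gives (2).

The cone point is orthogonal to every vertex of $K$, so $a^*(C\tau)=a^*(\tau)/2$, also for $\tau=\varnothing$. Thus $\kappa(CK)=\kappa(K)-\kappa(K)/2$.
\end{proof}

\begin{lemma}\label{lem:three}
If the spherical complex $L$ is a closed three-manifold, then
\begin{align}
&\varphi(L)=\frac{\Vol(L)}{2\pi^2}-\frac1{4\pi^2}\sum_e(\theta_e-2\pi)\ell_e. \nonumber
\end{align}
\end{lemma}

\begin{proof}
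A triangle has $a^*=\frac12-\frac1{4\pi}\sum\ell_e$. For a tetrahedron $\tau$ with dihedral angles $\alpha_e$, the duality formula in \cite{Milnor} states that
\begin{align}
&a^*(\tau)=\frac12-\frac{\Vol(\tau)}{2\pi^2}-\frac1{4\pi^2}\sum_{e\subset\tau}(\pi-\alpha_e)\ell_e. \nonumber
\end{align}
In \eqref{eq:phi} the constants add up to $\chi(L)/2=0$. An edge contained in $d$ tetrahedra lies in $d$ triangles, so its length has coefficient
\begin{align}
&\frac1{2\pi}-\frac d{4\pi}+\frac{\pi d-\theta_e}{4\pi^2}=\frac{2\pi-\theta_e}{4\pi^2}. \nonumber\qedhere
\end{align}
\end{proof}

\section{Sweeping and the gluing principle}\label{sec:sweep}

\begin{notation}\label{not:dual}
A \emph{polytopal $n$-manifold} is a subcomplex $T$ of the boundary complex of a convex polytope, of any dimension, whose underlying space is a closed PL $n$-manifold. It may be empty or disconnected.

A spherical complex $L$ is \emph{dual to $T$} if it has a regular cell decomposition with the following properties. The closed cells are subcomplexes and PL balls. They are indexed by the nonempty faces $F$ of $T$, and
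\begin{align}
&\dim\sigma_F=n-\dim F,\qquad \sigma_F\subset\sigma_G\iff G\subset F. \nonumber
\end{align}
The two cell complexes then have the same barycentric subdivision, so $L$ is homeomorphic to $T$.

Fix a coefficient field. For $n=2k-1$ put
\begin{align}
&s(T)=\sum_{i=0}^{k-1}(-1)^ib_i(T),\qquad \delta(L)=(-1)^k\bigl(s(T)-\varphi(L)\bigr). \label{eq:delta}
\end{align}
Reduced Betti numbers are written $\tilde b_i$, with $\tilde b_{-1}(\varnothing)=1$.
\end{notation}

The boundary of a convex polytope is dual to the boundary of its polar. Every simplicial complex is a subcomplex of the boundary of a simplex. Thus both kinds of cell decomposition in the Introduction are covered.

Let $T\subset\partial P$ be a polytopal $n$-manifold with $n\ge3$. Choose a linear function $\lambda$ with distinct values at the vertices of $P$. For a vertex $v$ of $T$, let $H_v$ be a hyperplane strictly separating $v$ from the other vertices of $P$. Then $T\cap H_v$ is the link of $v$, a PL $(n-1)$-sphere. Define
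\begin{align}
&A_v=T\cap H_v\cap\{\lambda\le\lambda(v)\},\qquad B_v=T\cap H_v\cap\{\lambda\ge\lambda(v)\}, \nonumber\\
&T_v=A_v\cap B_v. \nonumber
\end{align}
Call $v$ a \emph{middle vertex} of a face $F$ if $v\in F$ and $v$ is neither the maximum nor the minimum of $\lambda$ on $F$. If $L$ is dual to $T$, put
\begin{align}
&Z_v=\bigcup\{\sigma_F: v\text{ is a middle vertex of }F\}. \nonumber
\end{align}

\begin{lemma}\label{lem:cuts}
$T_v$ is a polytopal $(n-2)$-manifold, and $Z_v$ is dual to $T_v$.
\end{lemma}

\begin{proof}
The hyperplane $\{\lambda=\lambda(v)\}$ contains no vertex of the polytope $P\cap H_v$. It meets a face $F\cap H_v$ exactly when $v$ is a middle vertex of $F$, and then the intersection has dimension $\dim F-2$. This identifies the face poset of $T_v$ with the poset of those $F\in T$ having $v$ as a middle vertex. It also shows that $T_v$ is a subcomplex of the boundary of $P\cap H_v\cap\{\lambda=\lambda(v)\}$.

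Since the hyperplane misses the vertices, a neighborhood of $T_v$ in the link is PL homeomorphic to $T_v\times(-1,1)$. Hence $T_v$ is a closed PL manifold. Finally, a middle vertex of $F$ is a middle vertex of every face containing $F$. The cells listed in the definition of $Z_v$ therefore form a cell subcomplex, with the required poset.
\end{proof}

\begin{lemma}\label{lem:morse}
If $n=2k-1\ge3$, then
\begin{align}
&\mu(T):=(-1)^k\Bigl(2s(T)-\sum_v\bigl(1-s(T_v)\bigr)\Bigr)\ge0. \label{eq:mu}
\end{align}
\end{lemma}

\begin{proof}
When a sublevel set of $\lambda|_T$ passes $v$, its homotopy type changes by attaching a cone on $A_v$; see \cite{Banchoff,Kuhnel}. The relative homology of this step has dimension $\tilde b_{j-1}(A_v)$ in degree $j$. The strong Morse inequality in degree $k-1$ gives
\begin{align}
&(-1)^{k-1}\sum_v\sum_{j=0}^{k-1}(-1)^j\,\tilde b_{j-1}(A_v)\ge(-1)^{k-1}s(T). \label{eq:morse}
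\end{align}
Replacing $\lambda$ by $-\lambda$ gives the same inequality for the $B_v$.

The union $A_v\cup B_v$ is an $(n-1)$-sphere. By the Mayer--Vietoris sequence,
\begin{align}
&\tilde b_i(T_v)=\tilde b_i(A_v)+\tilde b_i(B_v)\qquad(-1\le i\le n-3). \nonumber
\end{align}
Since $k-2\le n-3$ and $\dim T_v=2(k-1)-1$, it follows that
\begin{align}
&1-s(T_v)=\sum_{j=0}^{k-1}(-1)^j\,\tilde b_{j-1}(T_v)=\sum_{j=0}^{k-1}(-1)^j\bigl(\tilde b_{j-1}(A_v)+\tilde b_{j-1}(B_v)\bigr). \nonumber
\end{align}
This includes the case $T_v=\varnothing$. Adding the two versions of \eqref{eq:morse} proves \eqref{eq:mu}.
\end{proof}

\begin{lemma}\label{lem:identity}
If $n=2k-1\ge3$ and $L$ is dual to $T$, then
\begin{align}
&2\varphi(L)=\sum_v\bigl(1-2\kappa(\sigma_v)-\varphi(Z_v)\bigr), \label{eq:phi-identity}\\
&2\delta(L)=\mu(T)+2\sum_v(-1)^k\kappa(\sigma_v)+\sum_v\delta(Z_v). \label{eq:delta-identity}
\end{align}
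\end{lemma}

\begin{proof}
Put $\varphi_F=\varphi(\sigma_F)-\varphi(\partial\sigma_F)$. By \eqref{eq:phi}, the value of $\varphi$ on a cell subcomplex is the sum of $\varphi_F$ over its cells. Let $n_F$ be the number of vertices of $F$. A face of positive dimension has exactly $n_F-2$ middle vertices. Hence
\begin{align}
&\sum_v\varphi(\sigma_v)=\sum_Fn_F\varphi_F, \nonumber\\
&\sum_v\varphi(Z_v)=\sum_{\dim F\ge1}(n_F-2)\varphi_F=\sum_v\varphi(\sigma_v)-2\varphi(L)+\sum_v\varphi_v. \nonumber
\end{align}
Each $\partial\sigma_v$ is a PL sphere of even dimension, so Lemma~\ref{lem:phi}(2) gives $\varphi_v=\varphi(\sigma_v)-1$. Substituting $\varphi(\sigma_v)=1-\kappa(\sigma_v)$ proves \eqref{eq:phi-identity}. Equation~\eqref{eq:delta-identity} follows from \eqref{eq:delta}, \eqref{eq:mu}, and $\delta(Z_v)=(-1)^k(\varphi(Z_v)-s(T_v))$.
\end{proof}

\begin{theorem}\label{thm:gluing}
Let $L$ be dual to a polytopal manifold of dimension $2k-1$. Assume that
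\begin{enumerate}
\item every embedded cycle in the cellular one-skeleton has length at least $2\pi$;
\item $(-1)^j\kappa(\sigma)\ge0$ for every closed cell $\sigma$ of dimension $2j-1\ge3$.
\end{enumerate}
Then $\delta(L)\ge0$.
\end{theorem}

\begin{proof}
For $k=1$, $L$ is a union of $b_0(L)$ disjoint circles. Lemma~\ref{lem:phi}(1) and hypothesis (1) give $\delta(L)=|L|/2\pi-b_0(L)\ge0$.

Let $k\ge2$. Each $Z_v$ is a cell subcomplex of $L$, so it inherits both hypotheses. By Lemma~\ref{lem:cuts} and induction, $\delta(Z_v)\ge0$. The other two terms in \eqref{eq:delta-identity} are nonnegative by Lemma~\ref{lem:morse} and hypothesis (2).
\end{proof}

The double of an odd-dimensional cell $\sigma$ has angle sum $2\kappa(\sigma)-\kappa(\partial\sigma)=2\kappa(\sigma)$. Hypothesis (2) therefore says that these doubles satisfy \eqref{eq:CD}. Nothing further is required of the cells of even dimension.

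\section{Hemispherical complexes}\label{sec:hemispherical}

In this section $L$ is dual to a polytopal manifold, and every closed cell $\sigma$ of dimension at least two is the cone $C(\partial\sigma)$. Let $\Gamma$ be the cellular one-skeleton with its length metric. By the formula for the metric of a spherical join \cite[I.5]{BH},
\begin{align}
&d_\sigma(x,y)=\min\{\pi,d_{\partial\sigma}(x,y)\}\qquad(x,y\in\partial\sigma). \label{eq:cone-distance}
\end{align}

\begin{lemma}\label{lem:girth}
If $L$ is $\CAT(1)$, every embedded cycle in $\Gamma$ has length at least $2\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone-distance}, a path of length less than $\pi$ in a cell, with endpoints on its boundary, can be replaced by a path in the boundary that is no longer. Applying this one skeleton at a time gives $\min\{\pi,d_L\}=\min\{\pi,d_\Gamma\}$ on $\Gamma$. An embedded cycle in $\Gamma$ is therefore a closed local geodesic of $L$. In a $\CAT(1)$ space, local geodesics of length at most $\pi$ are minimizing \cite[Proposition~II.1.4]{BH}. So the cycle has length at least $2\pi$.
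\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:hemispherical}]
Lemma~\ref{lem:girth} gives hypothesis (1) of Theorem~\ref{thm:gluing}. For a cell of odd dimension at least three, Lemma~\ref{lem:phi}(2)--(3) gives $\kappa(\sigma)=\kappa(\partial\sigma)/2=0$. Hence $\delta(L)\ge0$. Since $b_0(L)=1$, this is the asserted inequality.
\end{proof}

We next show that the $\CAT(1)$ hypothesis holds for many choices of edge lengths. An \emph{ear} of a closed cell $\tau$ is an embedded edge path that meets $\tau$ exactly in its two endpoints. A subset is \emph{$\pi$-convex} if it contains every geodesic of length less than $\pi$ with endpoints in it.

\begin{proposition}\label{prop:large}
Suppose that every embedded cycle in $\Gamma$ has length at least $2\pi$, and that every ear of a cell of dimension at least two has length at least $\pi$. Then $L$ is $\CAT(1)$.
\end{proposition}

\begin{proof}
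Attach the cells to $\Gamma$ one at a time, in order of dimension. We claim that every intermediate complex $X$ is $\CAT(1)$, and that $X\cap\tau$ is $\pi$-convex in $X$ for every cell $\tau$ of dimension at least two. For $X=\Gamma$ these are the two hypotheses.

Let $X'=X\cup\sigma$. The set $\partial\sigma=X\cap\sigma$ is $\pi$-convex in $X$, hence $\CAT(1)$. Its cone $\sigma$ is then $\CAT(1)$ \cite[II.3]{BH}, and $\partial\sigma$ is $\pi$-convex in $\sigma$. By Reshetnyak's gluing theorem \cite{AKP}, $X'$ is $\CAT(1)$, and $X$ is $\pi$-convex in it.

If $\sigma\not\subset\tau$, then $X'\cap\tau=X\cap\tau$ remains $\pi$-convex. If $\sigma\subset\tau$, take a geodesic of length less than $\pi$ with endpoints in $X'\cap\tau$. Its pieces outside $\sigma$ are geodesics of $X$ with endpoints in $X\cap\tau$, so they lie in $\tau$.
\end{proof}

For the boundary of a convex polytope, every ear has at least two edges. One may therefore give arbitrary positive lengths to a set of disjoint edges, and lengths at least $\pi$ to the others.

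For the $120$-cell, two adjacent edges span a pentagon. If they formed an ear of $\tau$, then $\tau$ would contain two nonadjacent vertices of this pentagon, hence all of it. So ears have at least three edges, and consequently cycles have at least five. Any edge lengths $\ell_e\ge2\pi/5$ are then allowed. In particular, every edge may be shorter than $\pi/2$.

\section{Transgression and the axisymmetric bound}\label{sec:axis}

\begin{notation}\label{not:axis}
Let $(\Sigma,h)$ be a compact connected oriented surface with nonempty boundary and Gauss curvature $K$. Let $f\in C^\infty(\Sigma)$ be positive in the interior, with $f=0$ and $|\nabla f|=1$ on $\partial\Sigma$. Put
\begin{align}
&u=|\nabla f|^2+f^2,\qquad C=\Hess f+fh. \nonumber
\end{align}
A smooth closed Riemannian three-manifold $(N,g)$ is \emph{axisymmetric} if, for some such data, it is obtained from
\begin{align}
&\bigl(\Sigma\times\R/2\pi\mathbb Z,\ h+f^2d\vartheta^2\bigr) \nonumber
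\end{align}
by collapsing each circle over $\partial\Sigma$ to a point.
\end{notation}

Such an $N$ is the boundary of $\Sigma\times D^2$. It is a connected sum of $1-\chi(\Sigma)$ copies of $\mathbb S^1\times\mathbb S^2$, so $1-b_1(N)=\chi(\Sigma)$.

\begin{lemma}\label{lem:transgression}
Without any curvature assumption,
\begin{align}
&|\partial\Sigma|-2\pi\chi(\Sigma)=\int_\Sigma\Bigl(\frac{(1-K)f}{u^{1/2}}-\frac{f\det C}{u^{3/2}}\Bigr)dA. \label{eq:transgression}
\end{align}
\end{lemma}

\begin{proof}
Since $u>0$ on $\Sigma$, the right side is continuous in $f$ in the $C^2$ topology. After a perturbation supported in the interior, we may assume that $f$ is a Morse function.

Away from the critical points, let $(e_1,e_2)$ be the oriented orthonormal frame with $e_1=\nabla f/|\nabla f|$. Let $(\omega^1,\omega^2)$ be its coframe and put $\eta=\langle\nabla e_1,e_2\rangle$. Then
\begin{align}
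&d\eta=-K\,dA,\qquad d\omega^2=\omega^1\wedge\eta, \nonumber\\
&C(\cdot,e_1)=d|\nabla f|+f\omega^1,\qquad C(\cdot,e_2)=|\nabla f|\,\eta+f\omega^2. \nonumber
\end{align}
Define $\psi\in[0,\pi/2]$ by $f=u^{1/2}\sin\psi$ and $|\nabla f|=u^{1/2}\cos\psi$. The last two identities give
\begin{align}
&d\psi-\omega^1=-\frac fu\,C(\cdot,e_1),\qquad \cos\psi\,\eta+\sin\psi\,\omega^2=u^{-1/2}C(\cdot,e_2). \nonumber
\end{align}
For $\alpha=\sin\psi\,\eta-\cos\psi\,\omega^2$ we obtain
\begin{align}
d\alpha&=(1-K)\sin\psi\,dA+(d\psi-\omega^1)\wedge(\cos\psi\,\eta+\sin\psi\,\omega^2) \nonumber\\
&=\Bigl(\frac{(1-K)f}{u^{1/2}}-\frac{f\det C}{u^{3/2}}\Bigr)dA. \nonumber
\end{align}

On $\partial\Sigma$ we have $\psi=0$, and the positive unit tangent is $-e_2$. Thus $\int_{\partial\Sigma}\alpha=|\partial\Sigma|$. At a critical point $\psi\to\pi/2$, so the integral of $\alpha$ over a shrinking circle tends to $2\pi$ times the index of $\nabla f$. The indices add up to $\chi(\Sigma)$, and Stokes' theorem gives \eqref{eq:transgression}.
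\end{proof}

\begin{lemma}\label{lem:u}
If $(N,g)$ is axisymmetric and $\CAT(1)$, then $K\le1$, $C\ge0$ and $u\ge1$.
\end{lemma}

\begin{proof}
The horizontal plane has curvature $K$. The plane spanned by $\partial_\vartheta$ and a horizontal unit vector $X$ has curvature $-\Hess f(X,X)/f$. This gives the first two inequalities.

Since $du=2C(\nabla f,\cdot)$, the function $u$ does not increase along the flow of $-\nabla f$. A flow line either reaches $\partial\Sigma$, where $u=1$, or accumulates at an interior critical point $x$. In the second case the circle over $x$ is a closed geodesic of length $2\pi f(x)$. The bound on the injectivity radius then gives $u(x)=f(x)^2\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:axis}]
We have $\Sc_g=2K-2\Delta f/f$, $dV_g=f\,dA\,d\vartheta$ and $\int_\Sigma\Delta f\,dA=-|\partial\Sigma|$. Hence
\begin{align}
&\int_N(\Sc_g-2)\,dV_g=4\pi|\partial\Sigma|-4\pi\int_\Sigma(1-K)f\,dA. \nonumber
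\end{align}
Lemma~\ref{lem:transgression}, equation~\eqref{eq:transgression}, turns this into
\begin{align}
&8\pi^2\chi(\Sigma)-\int_N(\Sc_g-2)\,dV_g \nonumber\\
&\qquad=4\pi\int_\Sigma f\Bigl((1-K)\bigl(1-u^{-1/2}\bigr)+u^{-3/2}\det C\Bigr)dA. \nonumber
\end{align}
Both terms on the right are nonnegative by Lemma~\ref{lem:u}.
\end{proof}

\section{Sliding bubbles and the diameter bound}\label{sec:diameter}

Throughout this section $(N^3,g)$ is $\CAT(1)$. Put $q=(6-\Sc_g)/2$. Since $\sec_g\le1$, every unit vector $\nu$ satisfies
\begin{align}
&0\le2-\Ric(\nu,\nu)\le q. \label{eq:q}
\end{align}
For the boundary of a set, $\nu$ is the outward unit normal, $S=\nabla\nu$ is the shape operator, and $H$ is its trace.

\begin{externaltheorem}\label{ext:regularity}
Let $U\subset N^3$ be open. Suppose that a set $\Omega$ of finite perimeter minimizes $\Per(\Omega)-\int_\Omega h\,dV$ under compactly supported changes in $U$, where $h\in C^\infty(U)$. Then $\partial\Omega\cap U$ is a smooth embedded surface with $H=h$.

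Suppose in addition that $\Omega_j$ are such minimizers for functions $h_j\to h$ in $C^\infty_{\mathrm{loc}}(U)$, that $\Omega_j\to\Omega$ in $L^1$, and that all the boundaries lie in one compact subset of $U$. Then, for large $j$, $\partial\Omega_j$ is the normal graph over $\partial\Omega$ of a function tending to zero in $C^\infty$.
\end{externaltheorem}
\noindent\emph{Source.} This is the regularity and compactness theory for almost minimizers of perimeter \cite[Part~III]{Maggi}, followed by Schauder estimates. See \cite{Morgan} for the Riemannian setting.

The next lemma adapts Simon's monotonicity argument \cite{Simon} to an upper curvature bound.

\begin{lemma}\label{lem:willmore}
Every nonempty closed embedded two-sided surface $\Sigma\subset N$ satisfies
\begin{align}
&\int_\Sigma\Bigl(1+\frac{H^2}4\Bigr)dA\ge4\pi. \label{eq:willmore}
\end{align}
\end{lemma}

\begin{proof}
Replacing $g$ by $(1+\varepsilon)^2g$ and letting $\varepsilon\downarrow0$, we may assume that the injectivity radius exceeds $\pi$. Fix $x\in\Sigma$ and put $d=d_g(x,\cdot)$. Let $\phi=\cot(d/2)$ for $d<\pi$ and $\phi=0$ elsewhere. The field $X=\phi\nabla d$ is locally Lipschitz away from $x$. For $0<d<\pi$, Hessian comparison and two trigonometric identities give
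\begin{align}
&\Hess d\ge\cot d\,(g-\nabla d\otimes\nabla d),\qquad \phi'=-\frac{1+\phi^2}2,\qquad \phi\cot d=\frac{\phi^2-1}2. \nonumber
\end{align}
With $a=\langle\nabla d,\nu\rangle$ it follows that
\begin{align}
&\diver_\Sigma X\ge\phi'(1-a^2)+\phi\cot d\,(1+a^2)=\langle X,\nu\rangle^2-1. \nonumber
\end{align}
The resulting inequality also holds almost everywhere on $\Sigma\cap\{d\ge\pi\}$, where $X=0$. Apply the divergence theorem on $\Sigma\setminus B_x(\varepsilon)$. The boundary term tends to $-4\pi$ as $\varepsilon\downarrow0$. Therefore
\begin{align}
&4\pi\le\int_\Sigma\bigl(1+H\langle X,\nu\rangle-\langle X,\nu\rangle^2\bigr)dA\le\int_\Sigma\Bigl(1+\frac{H^2}4\Bigr)dA. \nonumber\qedhere
\end{align}
\end{proof}

\begin{notation}\label{not:bubbles}
Let $p$ and $r>\pi$ be as in Theorem~\ref{intro:diameter}, and let $\varepsilon>0$ be small. By \cite{GW} there is a smooth function within $\varepsilon$ of $d_g(p,\cdot)$ whose gradient has norm less than $1+\varepsilon$. Divide it by $1+\varepsilon$ and call the result $\rho$. Thus $\rho$ is proper and $|\nabla\rho|\le1$. Put
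\begin{align}
&J=\Bigl(\varepsilon,\ \frac{r-\varepsilon}{1+\varepsilon}-\pi\Bigr),\qquad h_t=2\cot(\rho-t)\quad\text{on }\{t<\rho<t+\pi\}. \nonumber
\end{align}
For $t\in J$ we have $\rho(p)<t$ and $\{\rho\le t+\pi\}\subset B_p(r)$. Moreover,
\begin{align}
&\partial_th_t=2+\tfrac12h_t^2,\qquad |\nabla h_t|\le2+\tfrac12h_t^2. \label{eq:h}
\end{align}
Let $I$ be the set of $t\in J$ for which $t$ and $t+\pi$ are regular values of $\rho$. It is open, and it has full measure in $J$ by Sard's theorem.

A set $\Omega$ of finite perimeter is \emph{$t$-admissible} if $\{\rho<t+\gamma\}\subset\Omega\subset\{\rho<t+\pi-\gamma\}$ for some $\gamma>0$. For such a set define
\begin{align}
&\mathcal A_t(\Omega)=\Per(\Omega)-\int_N\bigl(\mathbf 1_\Omega-\mathbf 1_{\{\rho<t+\pi/2\}}\bigr)h_t\,dV. \nonumber
\end{align}
\end{notation}

\begin{lemma}\label{lem:nested}
For each $t\in I$ there is a minimizer $\Omega_t\subset B_p(r)$ of $\mathcal A_t$. Its boundary $\Sigma_t$ is a nonempty smooth closed surface with $H=h_t$. For $s$ near $t$, the surfaces $\Sigma_s$ lie in one compact subset of $\{t<\rho<t+\pi\}$. If $t<s$ are in $I$, then $\Omega_t\subset\Omega_s$ up to a null set.
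\end{lemma}

\begin{proof}
Put $Y=\nabla\rho/|\nabla\rho|$. Choose $\gamma>0$, uniformly for parameters near $t$, such that $Y$ is defined and $|h_t|>|\diver Y|$ on the collars $\{t<\rho\le t+\gamma\}$ and $\{t+\pi-\gamma\le\rho<t+\pi\}$. Let $E=\{\rho<t+\gamma\}$ and $E'=\{\rho<t+\pi-\gamma\}$. The divergence theorem gives
\begin{align}
&\mathcal A_t(\Omega\cup E)-\mathcal A_t(\Omega)\le\int_{E\setminus\Omega}(\diver Y-h_t)\,dV, \nonumber\\
&\mathcal A_t(\Omega\cap E')-\mathcal A_t(\Omega)\le\int_{\Omega\setminus E'}(h_t-\diver Y)\,dV. \nonumber
\end{align}
Both integrands are negative. It therefore suffices to minimize over $E\subset\Omega\subset E'$, where a minimizer exists by compactness, and every minimizer satisfies these inclusions. Theorem~\ref{ext:regularity} gives smoothness. The boundary is nonempty because $E\ne\varnothing$ and $E'\ne N$.

For $t<s$, the set $\Omega_t\cap\Omega_s$ is $t$-admissible and $\Omega_t\cup\Omega_s$ is $s$-admissible. Their perimeters add up to at most $\Per(\Omega_t)+\Per(\Omega_s)$. Adding the two minimality inequalities gives
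\begin{align}
&\int_{\Omega_t\setminus\Omega_s}(h_s-h_t)\,dV\le0. \nonumber
\end{align}
On this set $s<\rho<t+\pi$, so $h_s>h_t$. Hence it is a null set.
\end{proof}

By Lemma~\ref{lem:nested} and \eqref{eq:q}, the functions
\begin{align}
&V(t)=\Vol(\Omega_t),\qquad m(t)=\int_{\Omega_t}q\,dV \nonumber
\end{align}
are nondecreasing on $I$. They are therefore differentiable almost everywhere.

\begin{lemma}\label{lem:rate}
If $V$ and $m$ are differentiable at $t\in I$, then $m'(t)\ge8\pi$.
\end{lemma}

\begin{proof}
As $s\downarrow t$ we have $\Vol(\Omega_s\setminus\Omega_t)=O(s-t)$. By Theorem~\ref{ext:regularity}, $\Sigma_s$ is the normal graph over $\Sigma_t$ of a function $w_s\to0$ in $C^\infty$. Nestedness gives $w_s\ge0$, and hence $\|w_s\|_{L^1}=O(s-t)$.

Subtract the equation $H=h_t$ on $\Sigma_t$ from the equation $H=h_s$ on the graph. By the mean value formula the difference is a linear equation $\mathcal L_sw_s=(s-t)c_s$. Its coefficients converge smoothly:
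\begin{align}
&\mathcal L_s\longrightarrow\mathcal L=-\Delta_{\Sigma_t}-\bigl(|S|^2+\Ric(\nu,\nu)+\partial_\nu h_t\bigr),\qquad c_s\longrightarrow\partial_th_t. \nonumber
\end{align}
The Schauder estimate and interpolation give a constant $\Lambda$, independent of $s$, with
\begin{align}
&\|w_s\|_{C^{2,1/2}}\le\Lambda\bigl(\|w_s\|_{L^1}+s-t\bigr)=O(s-t). \nonumber
\end{align}
Along a sequence $s\downarrow t$, the quotients $w_s/(s-t)$ thus converge in $C^2$ to a function $w\ge0$. By \eqref{eq:h},
\begin{align}
&\mathcal Lw=2+\tfrac12H^2,\qquad m'(t)=\int_{\Sigma_t}qw\,dA. \label{eq:jacobi}
\end{align}

Since $|S|^2\ge H^2/2$, equations~\eqref{eq:h} and~\eqref{eq:q} give
\begin{align}
&-\bigl(|S|^2+\Ric(\nu,\nu)+\partial_\nu h_t\bigr)\le2-\Ric(\nu,\nu)\le q. \nonumber
\end{align}
Integrate the first equation of \eqref{eq:jacobi} over $\Sigma_t$ and use $w\ge0$. With Lemma~\ref{lem:willmore}, equation~\eqref{eq:willmore}, this yields
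\begin{align}
&m'(t)\ge\int_{\Sigma_t}\mathcal Lw\,dA=\int_{\Sigma_t}\Bigl(2+\frac{H^2}2\Bigr)dA\ge8\pi. \nonumber\qedhere
\end{align}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:diameter}]
The case $r=\pi$ follows from $q\ge0$. For $r>\pi$, extend $m$ to a nondecreasing function on $J$. Its values lie between $0$ and $\int_{B_p(r)}q\,dV$. Lemma~\ref{lem:rate} gives
\begin{align}
&\int_{B_p(r)}q\,dV\ge\int_Jm'(t)\,dt\ge8\pi|J|. \nonumber
\end{align}
Letting $\varepsilon\downarrow0$ proves the inequality.

For sharpness, fix $a\ge0$. Take an $O(3)$-invariant ellipsoid in $\R^4$ close to a segment of length $a$ on the axis, and let $N$ be the boundary of its $1$-neighborhood. The principal curvatures of $N$ lie in $(0,1)$, so $0<\sec<1$. Every geodesic lies in the fixed set of a reflection, which is a totally geodesic two-sphere with curvature in $(0,1)$. By Klingenberg's even-dimensional estimate \cite{CE}, closed geodesics have length at least $2\pi$. Klingenberg's lemma then shows that $N$ is $\CAT(1)$.

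Let the ellipsoid shrink to the segment. Then $N$ converges to the capped cylinder. Its volume and total scalar curvature are multiples of quermassintegrals, so they converge as well:
\begin{align}
&\diam N\longrightarrow\pi+a,\qquad \Vol(N)\longrightarrow2\pi^2+4\pi a,\qquad \int_N(6-\Sc)\,dV\longrightarrow16\pi a. \nonumber
\end{align}
Thus equality is approached for every $a\ge0$.
\end{proof}

These hypersurfaces are axisymmetric. They also show that Theorem~\ref{intro:axis} is sharp on $\mathbb S^3$ for every volume at least $2\pi^2$.

For a general $\CAT(1)$ sphere we do not know how to find a cell decomposition satisfying the hypotheses of Theorem~\ref{thm:gluing}. Lemma~\ref{lem:rate} gives no control of the volume passed over when the bubbles jump. Inequalities~\eqref{eq:CD} and~\eqref{eq:smooth-CD} therefore remain unproved in general.

\begin{thebibliography}{99}
\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin, \emph{Alexandrov Geometry: Foundations}, Grad. Stud. Math. 236, Amer. Math. Soc., 2024.
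\bibitem{Aubry} E. Aubry, Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature, \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007), 675--695.
\bibitem{Banchoff} T. Banchoff, Critical points and curvature for embedded polyhedra, \emph{J. Differential Geom.} 1 (1967), 245--256.
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{CD} R. Charney and M. Davis, The Euler characteristic of a nonpositively curved, piecewise Euclidean manifold, \emph{Pacific J. Math.} 171 (1995), 117--137.
\bibitem{CE} J. Cheeger and D. Ebin, \emph{Comparison Theorems in Riemannian Geometry}, North-Holland, 1975.
\bibitem{CMS} J. Cheeger, W. M\"uller and R. Schrader, On the curvature of piecewise flat spaces, \emph{Comm. Math. Phys.} 92 (1984), 405--454.
\bibitem{Chern1945} S.-S. Chern, On the curvatura integra in a Riemannian manifold, \emph{Ann. of Math.} 46 (1945), 674--684.
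\bibitem{Chern1955} S.-S. Chern, On curvature and characteristic classes of a Riemann manifold, \emph{Abh. Math. Sem. Univ. Hamburg} 20 (1955), 117--126.
\bibitem{CL} O. Chodosh and C. Li, Generalized soap bubbles and the topology of manifolds with positive scalar curvature, \emph{Ann. of Math.} 199 (2024), 707--740.
\bibitem{Choi} S. Choi, Singer vanishing and Gal's conjecture, arXiv:2612.19833.
\bibitem{DO} M. Davis and B. Okun, Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups, \emph{Geom. Topol.} 5 (2001), 7--74.
\bibitem{Geroch} R. Geroch, Positive sectional curvatures does not imply positive Gauss--Bonnet integrand, \emph{Proc. Amer. Math. Soc.} 54 (1976), 267--270.
\bibitem{GW} R. Greene and H. Wu, $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 47--84.
\bibitem{Gromov} M. Gromov, Four lectures on scalar curvature, arXiv:1908.10612.
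\bibitem{Karu} K. Karu, The $cd$-index of fans and posets, \emph{Compos. Math.} 142 (2006), 701--718.
\bibitem{Kuhnel} W. K\"uhnel, \emph{Tight Polyhedral Submanifolds and Tight Triangulations}, Lecture Notes in Math. 1612, Springer, 1995.
\bibitem{Lee} C. W. Lee, Sweeping the $cd$-index and the toric $h$-vector, \emph{Electron. J. Combin.} 18 (2011), Paper 66.
\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge Univ. Press, 2012.
\bibitem{Milnor} J. Milnor, The Schl\"afli differential equality, in \emph{Collected Papers}, Vol. 1, Publish or Perish, 1994.
\bibitem{Morgan} F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} 355 (2003), 5041--5052.
\bibitem{OpenAI} OpenAI, The Singer conjecture in dimension four, preprint, September 2026, github.com/openai/math.
\bibitem{PS} P. Petersen and C. Sprouse, Integral curvature bounds, distance estimates and applications, \emph{J. Differential Geom.} 50 (1998), 269--298.
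\bibitem{Simon} L. Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993), 281--326.
\bibitem{Sprouse} C. Sprouse, Integral curvature bounds and bounded diameter, \emph{Comm. Anal. Geom.} 8 (2000), 531--543.
\bibitem{Stanley} R. Stanley, Flag $f$-vectors and the $cd$-index, \emph{Math. Z.} 216 (1994), 483--499.
\bibitem{Xu} G. Xu, Integral of scalar curvature: sharp asymptotic bounds and rigidity, arXiv preprint, September 2026.
\end{thebibliography}

\end{document}
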